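# Existence and phase transitions of maximum likelihood estimates in regression for $[0,1]$ responses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beta regression, the heteroscedastic two-limit tobit, and the extended-support beta models that bridge them are fitted by maximizing a non-concave likelihood in $p$ mean and $q$ dispersion parameters. We determine when that maximum exists. For arbitrary data, we give necessary and sufficient conditions for the log-likelihood to be bounded and for it to be coercive. For data in general position without boundary observations, the estimate exists exactly when $p$ is smaller than a halfspace depth of the dispersion covariates. Unlike separation in logistic regression, failure is NP-hard to detect. With Gaussian dispersion covariates, and both $p$ and $q$ proportional to the sample size, we prove a sharp phase transition and give a variational formula for its boundary. The boundary depends neither on the signal nor on the mean design. We also find the exact threshold when $q$ is fixed and a positive fraction of the responses is on the boundary. Finally, exponential mixing over the exceedance bounds the likelihood, but no Gauss-Laguerre approximation preserves that property.

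**Keywords:** *Beta regression; tobit regression; boundary observations; halfspace depth; phase transition*

## 1 Introduction

### 1.1 Bounded responses and dispersion effects

Models for responses $y_1,\dots,y_n$ in $[0,1]$ commonly let both location and dispersion depend on covariates. The responses are taken to be conditionally independent, with distributions indexed by
$$\eta_i=x_i^\top\beta\quad\text{and}\quad\zeta_i=z_i^\top\gamma ,$$
where $x_i\in\mathbb R^p$ and $z_i\in\mathbb R^q$. Throughout, the first component of $z_i$ is one. We consider three specifications, each of which observes $Y=\max\{\min(Y^*,1),0\}$.

- **CN**, the heteroscedastic two-limit tobit (Messner et al., 2016), has $Y^*$ normal with mean $\eta$ and variance $e^{-\zeta}$. Without censoring, this is heteroscedastic normal regression.
- **XB**, the extended-support beta model of Kosmidis and Zeileis (2024), has $Y^*=(1+2u)B-u$. Here $B$ is beta with shapes $\mu\phi$ and $(1-\mu)\phi$, $\operatorname{logit}\mu=\eta$ and $\log\phi=\zeta$. The case $u=0$, which allows no boundary responses, is beta regression (Ferrari and Cribari-Neto, 2004; Smithson and Verkuilen, 2006).
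- **XBX**, also due to Kosmidis and Zeileis (2024), gives $u$ an exponential distribution with mean $\nu$. It is fitted through the Gauss-Laguerre approximation $\sum_{t=1}^TW_tf_{\rm (XB)}(y\mid\mu,\phi,\nu Q_t)$ to its density, where $W_t,Q_t>0$. We refer to the approximation as **QXBX**.

Unless stated otherwise, $u$ and $\nu$ are held fixed, and $\ell(\beta,\gamma)$ is the log-likelihood of CN, XB or QXBX.

### 1.2 Existence of estimates

Likelihood inference in these models presupposes that $\ell$ has a maximum. For models with a single linear predictor, that question is well understood. In binomial regression, estimates exist unless the data are separated (Silvapulle, 1981; Albert and Anderson, 1984). Similar criteria cover generalized linear models (Correia et al., 2019) and many categorical response models (Sablica et al., 2026), and they can be checked by linear programming. Censored regression with constant scale has a concave parameterization and an analogous theory (Olsen, 1978; Silvapulle and Burridge, 1986). Candès and Sur (2020) found the ratio $p/n$ at which the logistic estimate ceases to exist, and Tang and Ye (2020) extended their result to other binary models.

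Much less is known when the dispersion has its own predictor. The likelihood can then diverge by fitting some responses exactly while their variances vanish. Crisp and Burridge (1994) drew attention to unbounded likelihoods in heteroscedastic regression (see also Crisp, 1994), and Wong-Toi et al. (2023) study the same mechanism in neural networks. The difficulty is that a linear predictor cannot shrink some variances without inflating others. We know of no necessary and sufficient condition, and no sharp threshold, for the models of Section 1.1.

**Example 1:** Take one response in $(0,1)$ at each of the twelve doses $1,2,4,\dots,2048$. Let $\zeta$ be linear in the dose, and $\eta$ polynomial in the log dose. With a quadratic $\eta$, the CN model has five parameters, yet its likelihood is unbounded whatever the responses are. The corresponding beta regression has a finite estimate for almost all responses. With a cubic $\eta$, the beta likelihood is also always unbounded. Section 2.3 verifies these claims.

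### 1.3 Our contribution

We develop the counterpart of both the separation criterion and the Candès–Sur transition for models with dispersion effects.

Theorem 1 gives exact conditions for arbitrary data, including boundary responses. Corollary 1 turns them into a comparison between $p$ and a halfspace depth. For heteroscedastic normal regression, it shows that $2p+q$ observations are needed, rather than $p+q$. Theorem 2 shows that no polynomial-time check is possible unless P = NP.

Theorem 3 establishes a sharp phase transition when both $p$ and $q$ are proportional to $n$. Its proof reduces existence to a constrained, non-convex projection problem. We solve that problem using the recently proved free energy formula for the spherical perceptron (OpenAI, 2026), which no other theorem here needs. Theorem 4 gives the exact threshold when boundary responses form a positive fraction of the sample and $q$ is fixed.

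Section 2 presents the finite-sample theory and its consequences for XBX regression. Sections 3 and 4 establish the two phase transitions. Section 5 discusses extensions and what remains open.

## 2 Interpolation and unbounded likelihoods

### 2.1 Likelihood contributions

Let $I=\{i:0<y_i<1\}$, which we assume is not empty. For uncensored normal regression, $I$ contains all observations. Set
$$h(y)=y,\ \ \rho=1\ \ \text{for CN},\qquad h(y)=\operatorname{logit}\frac{y+u}{1+2u},\ \ \rho=2\ \ \text{for XB}.$$
The values of $\eta$ that fit $y_i$ perfectly form the set
$$A_i=\{h(y_i)\}\ \text{ if } i\in I,\qquad A_i=(-\infty,h(0)]\ \text{ if } y_i=0,\qquad A_i=[h(1),\infty)\ \text{ if } y_i=1 .$$
For QXBX, $\rho=2$ and $A_i$ is the union of these sets over $u=\nu Q_1,\dots,\nu Q_T$. With $v_\pm=\max(\pm v,0)$, define
$$\psi(v)=v_+-\rho v_-\quad\text{and}\quad d_i(\eta)=\min\{1,\operatorname{dist}(\eta,A_i)\}.$$
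The function $\psi$ is increasing, positively homogeneous and $\rho$-Lipschitz, and $\psi(v)\le v$. Write $\ell_i(\eta,\zeta)$ for the $i$th log-likelihood contribution, and $\ell_i^\circ=\ell_i-\frac12\psi(\zeta)1(i\in I)$.

**Lemma 1:** *For given responses, the following hold.*

1. *There are $c,C>0$ with $\ell_i^\circ(\eta,\zeta)\le C-ce^{\zeta/2}d_i(\eta)$ for all $i,\eta,\zeta$.*
2. *For fixed $\eta$, $\ell_i^\circ$ is bounded below on $\zeta\le0$. If $\eta\in A_i$, it is bounded below on the whole line.*
3. *As $\operatorname{dist}(\eta,A_i)\to\infty$, $\ell_i\to-\infty$ uniformly over bounded $\zeta$. Also, $\ell_i$ is non-increasing in $\eta$ if $y_i=0$, and non-decreasing if $y_i=1$.*

*Proof.* For CN and $i\in I$, $\ell_i^\circ=-e^\zeta(y_i-\eta)^2/2$ up to a constant. If $y_i=0$, then $\ell_i^\circ=\log\Phi(-e^{\zeta/2}\eta)\le-e^\zeta\eta_+^2/2$, and the case $y_i=1$ is symmetric. All claims follow, using $x^2\ge2x-1$.

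For XB, put $\tilde y=(y_i+u)/(1+2u)$, $v=\mu(1-\mu)$, and
$$D=\mu\log\frac{\mu}{\tilde y}+(1-\mu)\log\frac{1-\mu}{1-\tilde y}\ \ge\ 2(\mu-\tilde y)^2 .$$
Write $\asymp$ for equality up to factors bounded between positive absolute constants. Stirling's formula gives $\Gamma(x)\asymp x^{x-1}(1+x)^{1/2}e^{-x}$ on $(0,\infty)$. Moreover, $(1+\mu\phi)\{1+(1-\mu)\phi\}/(1+\phi)\asymp1+v\phi$. So the beta density satisfies
$$f_{\rm (B)}(\tilde y\mid\mu,\phi)\asymp\frac{v\phi}{\tilde y(1-\tilde y)\sqrt{1+v\phi}}\,e^{-\phi D}.$$
Hence, for $i\in I$ and uniformly in $(\eta,\zeta)$,
$$\ell_i=\tfrac12\psi(\zeta+\log v)-\phi D+O(1).$$
The claims follow, because $|\mu-\tilde y|$ is at least a positive multiple of $d_i(\eta)$, and $\log v$ is negative and tends to $-\infty$ as $|\eta|\to\infty$.

If $y_i=0$, then $\ell_i=\log P(B\le\tilde y)$. Write $B=G_1/(G_1+G_2)$ with independent gamma variables. For $\mu>\tilde y$, Chernoff's bound for $\tilde yG_2-(1-\tilde y)G_1$, with parameter $(\mu-\tilde y)/\{\tilde y(1-\tilde y)\}$, gives $P(B\le\tilde y)\le e^{-\phi D}$. This proves part 1. The probability is positive and continuous in $\phi$. It tends to $1-\mu$ as $\phi\to0$ and, if $\mu\le\tilde y$, to $1$ or $1/2$ as $\phi\to\infty$. This proves part 2. Part 3 follows from Markov's inequality $P(B\le\tilde y)\le(1-\mu)/(1-\tilde y)$ and the likelihood ratio ordering of $B$ in $\mu$. The case $y_i=1$ is symmetric.

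For QXBX, $\ell_i$ differs by a bounded amount from the largest of its $T$ component contributions, and monotonicity is preserved by mixing. ∎

### 2.2 Necessary and sufficient conditions

Call a set $S$ of observations *interpolable* if some $\beta$ has $x_i^\top\beta\in A_i$ for all $i\in S$. Define
$$S(\gamma)=\{i:z_i^\top\gamma>0\},\qquad\Psi(\gamma)=\sum_{i\in I}\psi(z_i^\top\gamma),\qquad\mathcal K=\{\gamma:S(\gamma)\text{ is interpolable}\}.$$
Subsets of interpolable sets are interpolable, so $\mathcal K$ is a finite union of closed polyhedral cones.

Call the data *separated* if some $b\neq0$ has $x_i^\top b=0$ for $i\in I$, $x_i^\top b\le0$ when $y_i=0$, and $x_i^\top b\ge0$ when $y_i=1$. Call $\ell$ *coercive* if all its upper level sets are compact. A coercive $\ell$ attains its maximum.

**Theorem 1:** *For CN, XB and QXBX, and any data:*

1. *$\ell$ is bounded above if and only if $\Psi\le0$ on $\mathcal K$.*
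2. *$\ell$ is coercive if and only if $\Psi<0$ on $\mathcal K\setminus\{0\}$ and the data are not separated.*

*Proof.* Let $\gamma\in\mathcal K$, and let $\beta$ interpolate $S(\gamma)$. Part 2 of Lemma 1 gives
$$\ell(\beta,t\gamma)\ge t\Psi(\gamma)/2-O(1)\qquad(t\ge0).$$
If $b$ separates the data, part 3 shows that $\ell(\beta+tb,\gamma)$ is non-decreasing in $t$. So the conditions are necessary.

For sufficiency, recall that disjoint polyhedra are at a positive distance. Hence there is $\delta>0$ with $\sum_{i\in S}d_i(x_i^\top\beta)\ge\delta$ for every $\beta$ and every non-interpolable $S$.

Given any $\gamma$, let $\tau$ be the smallest non-negative number for which $\{i:\zeta_i>\tau\}$ is interpolable. With $e_1$ the first coordinate vector, $\gamma^\circ=\gamma-\tau e_1$ lies in $\mathcal K$, and $\Psi(\gamma)\le\Psi(\gamma^\circ)+\rho n\tau$. If $\tau>0$, then $\{i:\zeta_i\ge\tau\}$ is not interpolable. Part 1 of Lemma 1 therefore gives
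$$\ell(\beta,\gamma)\le nC+\tfrac12\Psi(\gamma^\circ)+\tfrac12\rho n\tau-c\delta(e^{\tau/2}-1).\tag{1}$$
This is bounded if $\Psi\le0$ on $\mathcal K$.

If $\Psi<0$ on $\mathcal K\setminus\{0\}$, then by compactness $\Psi(\gamma^\circ)\le-c'\|\gamma^\circ\|$ for some $c'>0$. By (1), $\tau$ and $\gamma^\circ$, and hence $\gamma$, are bounded on each upper level set. On that set every $\ell_i$ is then bounded above, and so also below. By part 3 of Lemma 1, every $\operatorname{dist}(x_i^\top\beta,A_i)$ is bounded. If $\beta$ were unbounded, a limit point of $\beta/\|\beta\|$ would separate the data. ∎

### 2.3 Halfspace depth

The following condition does not require the model to be correctly specified.

**(A)** Any $p$ of the $x_i$ are linearly independent. Given the covariates, the responses are independent and have no atoms other than at the censoring points.

Under (A), with probability one,
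$$|S|\le p\ \Longrightarrow\ S\text{ is interpolable}\ \Longrightarrow\ |S\cap I|\le p.\tag{2}$$
Indeed, interpolating $p+1$ interior responses forces their $h$-values into one of finitely many hyperplanes. Define
$$D_\rho=\min\{|S(\gamma)|:\gamma\neq0,\ \Psi(\gamma)\ge0\}.$$

**Corollary 1:** *Assume (A), and that there are no boundary responses. With probability one, $\ell$ is coercive if and only if $p<D_\rho$. If, in addition, $n\ge q$ and the non-constant parts of the $z_i$ are independent with densities, then with probability one $\ell$ is unbounded whenever $p\ge D_\rho$.*

*Proof.* The first claim follows from (2) and Theorem 1. The second is immediate for $q=1$, so let $q\ge2$, and take $\gamma\neq0$ with $|S(\gamma)|\le p$ and $\Psi(\gamma)\ge0$.

Consider the cone of $\gamma'$ with $z_i^\top\gamma'\ge0$ on $S(\gamma)$ and $z_i^\top\gamma'\le0$ elsewhere. It is pointed, and $\Psi$ is linear on it. So one of its extreme rays $\gamma'$ has $\Psi(\gamma')\ge0$ and $S(\gamma')\subseteq S(\gamma)$. That ray is orthogonal to $q-1$ linearly independent $z_i$.

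Given any fixed choice of $q-1$ such vectors, the value of $\Psi$ at either unit normal is a non-empty sum of independent continuous variables. It is thus almost surely non-zero. Hence $\Psi(\gamma')>0$, and Theorem 1 applies. ∎

Write $z_i=(1,g_i^\top)^\top$, and let $q\ge2$. Then
$$D_1=\min_{w\neq0}|\{i:g_i^\top w>\bar g^\top w\}|$$
is the open-halfspace version of Tukey's (1975) depth of the centroid $\bar g$. The quantity $D_2$ replaces the mean $\bar g^\top w$ by the $1/3$-expectile (Newey and Powell, 1987) of the projections.

Some $\gamma\neq0$ is orthogonal to $z_1,\dots,z_{q-2}$ and to $\sum_iz_i$. Using the better of $\pm\gamma$ gives
$$D_1\le(n-q+2)/2.\tag{3}$$
So, in heteroscedastic normal regression with $q\ge2$, coercivity requires $n\ge2p+q$.

In Example 1, three doses exceed the mean $341.25$ and four exceed the $1/3$-expectile $217.5$. In the opposite direction both counts are nine. Thus $D_1=3$ and $D_2=4$. Cutting at doses $300$ and $200$, respectively, attains these counts with $\Psi>0$.

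### 2.4 Computational complexity

Computing halfspace depth is NP-hard (Johnson and Preparata, 1978). The constraint $\Psi\ge0$ calls for a separate reduction.

**Theorem 2:** *For beta regression and for CN, it is NP-hard to decide from rational data whether the maximum likelihood estimate fails to exist, even without boundary responses.*

*Proof.* We reduce from deciding whether a graph has a vertex cover of size at most $k$. Set $p=k+1$. Let $\gamma$ have components $\gamma_0$, $s$, and $c_v$ for each vertex $v$. We specify each $z_i$ through the form $z_i^\top\gamma$, and include:

- $\gamma_0+c_v$ once for each vertex;
- $p+1$ copies of each of $\gamma_0\pm c_v/6$, $\gamma_0\pm s/6$, and $\gamma_0+s-c_v-c_{v'}$ for each edge $vv'$.

Let $n_0$ be the number of these rows, and put $M=200n_0$. Add $M$ copies of $\gamma_0$ and one last row $\gamma_0+\rho Ms/5$.

Take $x_i=(1,i,\dots,i^{p-1})^\top$. For CN take $y_i=\{i/(n+1)\}^p$. For beta regression let $y_i/(1-y_i)$ be the $i$th prime. A set is interpolable exactly when it has at most $p$ elements. For CN this is polynomial interpolation, and for beta regression it holds because logarithms of primes are linearly independent over the rationals.

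Suppose that $\gamma\in\mathcal K\setminus\{0\}$ and $\Psi(\gamma)\ge0$. All forms with $p+1$ copies are non-positive, so after scaling $\gamma_0=-1$ and $|s|,|c_v|\le6$. The first $n_0$ rows contribute at most $38n_0$ to $\Psi$ in absolute value. If $s\le4$, then $\Psi\le38n_0-\rho M/5<0$. So $s>4$, the last row is positive, and $c_v+c_{v'}>3$ on every edge. Hence $\{v:c_v>1\}$ is a cover, and it has at most $p-1=k$ elements.

Conversely, given such a cover, set $\gamma_0=-1$ and $s=6$, with $c_v=5$ on the cover and $c_v=0$ elsewhere. Then $|S(\gamma)|\le p$ and $\Psi(\gamma)\ge\rho M/5-38n_0-1>0$. By Theorem 1, $\ell$ is unbounded if the cover exists, and coercive otherwise. ∎

### 2.5 XBX regression and its quadrature

**Proposition 1:** *For $y\in(0,1)$ with $y\neq1/2$, and all $\mu$ and $\phi$, the exact XBX density is at most $\{1+1/(2\nu)\}/|y-1/2|$.*

*Proof.* We have $Y^*-1/2=R(B-1/2)$, where $R=1+2u$ has density $f_R(r)=(2\nu)^{-1}e^{-(r-1)/(2\nu)}$ on $r\ge1$. Given $B$, the density of $Y^*$ at $y$ is $rf_R(r)/|y-1/2|$, with $r=(y-1/2)/(B-1/2)$. Putting $x=(r-1)/(2\nu)$ gives $rf_R(r)=\{x+1/(2\nu)\}e^{-x}\le1+1/(2\nu)$. ∎

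So, if no response equals $1/2$ and $\nu$ is bounded away from zero, the exact XBX likelihood is bounded for every design. The QXBX likelihood is unbounded whenever the XB likelihood is unbounded at one of its nodes. Under (A), a single $\gamma$ with $|S(\gamma)|\le p$ and $\Psi(\gamma)>0$ makes it unbounded for every $\nu$ and every number of nodes.

## 3 Phase transition with many mean and dispersion effects

### 3.1 Projections of Gaussian covariates

Let $g_1,\dots,g_n$ be independent standard normal vectors in $\mathbb R^d$, with $d/n\to\lambda\in(0,\infty)$. For a unit vector $w$, put $H_n(f,w)=n^{-1}\sum_if(g_i^\top w)$. From now on, $N$ is a standard normal variable.

For a non-decreasing $m:[0,1]\to[0,1]$ and a bounded continuous $f$, define
$$\mathcal E(m)=\frac12\int_0^1\Big\{\frac1{\int_t^1m(s)\,ds}-\frac1{1-t}\Big\}dt\in[0,\infty],$$
$$V_f(m)=\sup_v\,{\rm E}\Big[f\Big(B_1+\int_0^1m(t)v_t\,dt\Big)-\frac12\int_0^1m(t)v_t^2\,dt\Big].$$
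Here $B_t$ is a standard Brownian motion, and the supremum is over progressively measurable controls of finite expected cost. With $\sigma$ the uniform probability measure on the unit sphere, the main theorem of OpenAI (2026) states that, in probability,
$$\frac1n\log\int e^{nH_n(f,w)}\sigma(dw)\ \longrightarrow\ \mathcal P_\lambda(f):=\inf_m\{V_f(m)+\lambda\mathcal E(m)\}.\tag{4}$$
It is stated there for $n=\lfloor d/\lambda\rfloor$. Since $f$ is bounded, adding or removing $o(n)$ terms does not change the limit. The problem goes back to Gardner and Derrida (1988), and the formula was predicted by Györgyi and Reimann (2000). Chen and Mourrat (2026) review related proofs.

For a Lipschitz $f$, let $f^K(v)=f(\max\{-K,\min(v,K)\})$, and define
$$M_\lambda(f)=\lim_{K\to\infty}\lim_{b\to\infty}b^{-1}\mathcal P_\lambda(bf^K).$$

Theorem 1 asks for one direction that satisfies two requirements at once. The second part of the next lemma shows that Lagrange multipliers decide this, despite the lack of convexity in $w$. The differentiability step follows an idea of Panchenko (2008).

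**Lemma 2:** *Let $f,f_1,f_2$ be Lipschitz.*

1. *$M_\lambda(f)$ exists, is concave and non-decreasing in $\lambda$, and $\max_wH_n(f,w)\to M_\lambda(f)$ in probability.*
2. *If $M_\lambda\{sf_1+(1-s)f_2\}>0$ for all $s\in[0,1]$, then, with probability tending to one, some unit $w$ has both $H_n(f_1,w)>0$ and $H_n(f_2,w)>0$.*

*Proof.* With probability tending to one, $\sum_i(g_i^\top w)^2\le C^2n\|w\|^2$ for all $w$, where $C=2+\sqrt\lambda$. If $f$ is $L$-Lipschitz, then $H_n(f^K,\cdot)$ is $CL$-Lipschitz, and
$$|H_n(f,w)-H_n(f^K,w)|\le LC^2/K.$$
A cap of radius $\delta\le1$ has measure at least $(\delta/3)^d$. Hence
$$0\le\max_wH_n(f^K,w)-\frac1{nb}\log\int e^{nbH_n(f^K,w)}\sigma(dw)\le CL\delta+\frac d{nb}\log\frac3\delta .$$
Together with (4), these bounds show that the limits defining $M_\lambda(f)$ exist, uniformly over $L$-Lipschitz $f$, and that the maximum converges. Concavity and monotonicity are inherited from the infimum in (4). This proves part 1.

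Next we show that $s\mapsto\mathcal P_\lambda(f+sk)$ is differentiable, for bounded Lipschitz $f$ and $k$. It is convex, as a limit of log-partition functions. So it is enough that subtracting $\|k\|_\infty^2s^2/2$ makes it concave. Infima preserve concavity, so it is enough to prove this for $V_{f+sk}(m)$ with $m$ fixed.

For an $L$-Lipschitz terminal function, truncating the control to $[-L,L]$ cannot decrease the objective. Hence $V_f(m)$ is continuous under $L^1$ convergence of $m$, and under locally uniform convergence of uniformly bounded and uniformly Lipschitz $f$. We may therefore take $f$ and $k$ smooth with compact support, and $m=m_j$ on intervals $(t_{j-1},t_j)$ that partition $[0,1]$, for $j=1,\dots,J$.

In that case $V_{f+sk}(m)=U_0(0)$, where $U_J=f+sk$ and
$$U_{j-1}(x)=m_j^{-1}\log{\rm E}\exp\{m_jU_j(x+\sqrt{t_j-t_{j-1}}\,N)\},$$
read as an expectation if $m_j=0$ (OpenAI, 2026, Section 3). Let dots denote derivatives in $s$, and tildes the exponentially tilted law of $N$. Then
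$$\dot U_{j-1}=\tilde{\rm E}\dot U_j,\qquad\ddot U_{j-1}=\tilde{\rm E}\ddot U_j+m_j\widetilde{\operatorname{var}}(\dot U_j).$$
As $m_j\le1$, we get $\ddot U_{j-1}+\dot U_{j-1}^2\le\tilde{\rm E}(\ddot U_j+\dot U_j^2)$. By induction, $\ddot U_0\le\|k\|_\infty^2$, as required.

For part 2, put $f_s=sf_1+(1-s)f_2$. By continuity, $M_\lambda(f_s)\ge4c>0$ on $[0,1]$. Choose $K$ and $b$ so that the truncation errors above are below $c$, and so that $F(s)=b^{-1}\mathcal P_\lambda(bf_s^K)\ge2c$ on $[0,1]$. Let $s_*$ minimize $F$ on $[0,1]$.

Draw $w$ with density proportional to $\exp\{nbH_n(f_{s_*}^K,w)\}$ with respect to $\sigma$. Since $\sigma$ is a probability measure,
$$H_n(f_{s_*}^K,w)\ge F(s_*)-o_P(1).$$
Chernoff's bound, with (4) applied at points near $s_*$ and the differentiability of $F$, gives
$$H_n(f_1^K-f_2^K,w)=F'(s_*)+o_P(1).$$
Therefore
$$H_n(f_1^K,w)\ge F(s_*)+(1-s_*)F'(s_*)-o_P(1),\qquad H_n(f_2^K,w)\ge F(s_*)-s_*F'(s_*)-o_P(1).$$
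By the optimality of $s_*$, both $(1-s_*)F'(s_*)$ and $-s_*F'(s_*)$ are non-negative. Removing the truncation finishes the proof. ∎

### 3.2 The phase transition

Let $\chi_\epsilon(v)=\min(1,v_+/\epsilon)$ and $f_{t,a,\epsilon}(v)=\psi(v-t)-a\chi_\epsilon(v-t)$. Define
$$J_t(\kappa,\lambda)=\inf_{a\ge0,\ \epsilon>0}\{M_\lambda(f_{t,a,\epsilon})+a\kappa\},$$
$$\Lambda_\rho(\kappa)=\inf\{\lambda>0:J_t(\kappa,\lambda)\ge0\text{ for some }t\in\mathbb R\}.\tag{5}$$
The function $\Lambda_\rho$ is non-increasing, and depends on the model only through $\rho$.

**Theorem 3:** *Let $p/n\to\kappa\in(0,1)$ and $q/n\to\lambda\in(0,\infty)$. Suppose that $z_i=(1,g_i^\top)^\top$, with the $g_i$ independent draws from a non-degenerate normal distribution. Suppose also that (A) holds and that there are $o_P(n)$ boundary responses. Then, for CN, XB and QXBX, with probability tending to one:*

1. *if $\lambda<\Lambda_\rho(\kappa)$, then $\ell$ is coercive and the maximum likelihood estimate exists;*
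2. *if $\lambda>\Lambda_\rho(\kappa)$, then $\ell$ is unbounded and the estimate does not exist.*

*Proof.* An affine change of $g_i$ only reparameterizes $\gamma$, so take $g_i$ standard normal and $d=q-1$. Write $\gamma=(-t,w^\top)^\top$. By the norm bound in the proof of Lemma 2 and the Cauchy-Schwarz inequality,
$$\Psi(\gamma)/n=H_n\{\psi(\cdot-t),w\}+o_P(1),\tag{6}$$
uniformly over unit $w$ and bounded $t$.

*Part 1.* With probability tending to one $|I|>p$, so the data are not separated and $e_1\notin\mathcal K$. Also $\Psi(-e_1)<0$. It remains to exclude $\gamma\in\mathcal K$ with $\|w\|=1$ and $\Psi(\gamma)\ge0$.

For such a $\gamma$, (2) gives $|S(\gamma)|\le\{\kappa+o_P(1)\}n$. Since $\psi(v)\le v$, $t$ is at most the average of $g_i^\top w$ over $I$. At least $(1-\kappa)n/2$ of the $g_i^\top w$ are at most $t$. With the norm bound, these two facts confine $t$ to a fixed compact interval. By (6), for any fixed $a$ and $\epsilon$,
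$$H_n(f_{t,a,\epsilon},w)+a\kappa\ge-o_P(1).\tag{7}$$

Because $\lambda<\Lambda_\rho(\kappa)$, each $t_0$ has $a$, $\epsilon$ and $c>0$ with $M_\lambda(f_{t_0,a,\epsilon})+a\kappa<-2c$. For $t$ near $t_0$, $\|f_{t,a,\epsilon}-f_{t_0,a,\epsilon}\|_\infty<c$. Cover the interval by finitely many such neighbourhoods. Part 1 of Lemma 2 contradicts (7) on all of them, with probability tending to one. Theorem 1 now gives coercivity.

*Part 2.* There are $\lambda_1<\lambda$ and $t$ with $J_t(\kappa,\lambda_1)\ge0$. We first make this inequality strict.

Take $\lambda_2>\max\{\lambda,(|t|+2)^2\}$, and let $v\in\mathbb R^n$ have $\lfloor\kappa n/2\rfloor$ entries equal to $t+1$ and the rest equal to $t$. When $d/n\to\lambda_2$, the smallest singular value of an $n\times d$ Gaussian matrix is $\{\sqrt{\lambda_2}-1+o_P(1)\}\sqrt n$, which exceeds $\|v\|$. So $v$ is the image of a vector of norm below one and, after adding a kernel vector, of a unit vector. Hence $J_t(\kappa/2,\lambda_2)\ge\kappa/2$.

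By Lemma 2, $J_t$ is jointly concave in $(\kappa,\lambda)$ and non-decreasing in $\lambda$. Moving slightly from $(\kappa,\lambda_1)$ towards $(\kappa/2,\lambda_2)$ gives a $\kappa_1<\kappa$ with $c:=J_t(\kappa_1,\lambda)>0$.

Choose $\kappa_2\in(\kappa_1,\kappa)$ and $\epsilon=c/(4\rho)$, and set
$$f_1=\psi(\cdot-t)-c/2,\qquad f_2=\kappa_2-\chi_\epsilon(\cdot-t).$$
For $s\in(0,1]$, taking $a=(1-s)/s$ in the definition of $J_t$ gives
$$M_\lambda\{sf_1+(1-s)f_2\}\ge sc/2+(1-s)(\kappa_2-\kappa_1).$$
By continuity, this also holds at $s=0$.

Part 2 of Lemma 2 supplies a unit $w$ with $H_n\{\psi(\cdot-t),w\}>c/2$ and $H_n\{\chi_\epsilon(\cdot-t),w\}<\kappa_2$. For $\gamma=(-t-\epsilon,w^\top)^\top$, we then have $|S(\gamma)|<\kappa_2n\le p$ and, by (6), $\Psi(\gamma)/n\ge c/4-o_P(1)$. By (2) and Theorem 1, $\ell$ is unbounded. ∎

The $x_i$ may depend arbitrarily on the $z_i$, and may equal them. The true distribution of the responses plays no role beyond the stated conditions. This contrasts with logistic regression, where the threshold depends on the signal strength.

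### 3.3 Location of the boundary

Let $t_\rho$ solve ${\rm E}\,\psi(N-t_\rho)=0$, and put $\bar\kappa_\rho=P(N>t_\rho)$. Then $\bar\kappa_1=1/2$ and $\bar\kappa_2\approx0.609$. The lower bound below is of the type that Montanari and Zhou (2022) derive for Gaussian projections.

**Proposition 2:** *We have $\Lambda_\rho(\kappa)>0$ for $\kappa<\bar\kappa_\rho$, $\Lambda_\rho(\kappa)=0$ for $\kappa>\bar\kappa_\rho$, and $\Lambda_2\ge\Lambda_1$. For $\kappa<1/2$, $z=\Phi^{-1}(1-\kappa)$ and any $c<z$,*
$$\int_c^z(v-c)^2\,d\Phi(v)-c^2\ \le\ \Lambda_1(\kappa)\ \le\ 1-2\kappa.\tag{8}$$

*Proof.* For $L$-Lipschitz $f$, the law of large numbers and the symmetrization and contraction inequalities give
$${\rm E}f(N)\le M_\lambda(f)\le{\rm E}f(N)+2L\sqrt\lambda .$$
If $\kappa>\bar\kappa_\rho$, a $t$ slightly below $t_\rho$ therefore has $J_t(\kappa,\lambda)>0$ for all $\lambda$.

Conversely, let $J_t(\kappa,\lambda)\ge0$. Taking $a=0$ gives $t\le t_\rho+2\rho\sqrt\lambda$. Taking $\epsilon=\lambda^{1/4}$ and $a\to\infty$ gives $P(N>t+\epsilon)\le\kappa+2\lambda^{1/4}$. So $\kappa\ge\bar\kappa_\rho-O(\lambda^{1/4})$ as $\lambda\to0$, which proves positivity. The ordering holds because $\psi$ is non-increasing in $\rho$.

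For (8), apply Theorem 3 to uncensored normal regression. The upper bound follows from (3).

For the lower bound, let $\mathcal T$ be the set of unit vectors in $\mathbf 1^\perp\subset\mathbb R^n$ with at most $p$ positive entries. If $D_1\le p$, the span of the centred dispersion covariates meets $\mathcal T$. That span is uniformly distributed in $\mathbf 1^\perp$, with codimension $n-q$.

For a standard normal $\xi\in\mathbb R^n$, the maximum of $v^\top\xi$ over $\mathcal T$ is attained at a $v$ ordered like $\xi$. That $v$ is non-positive outside the $p$ largest entries of $\xi$. Let $\xi_i'=\xi_i-c$ on those $p$ entries, and $\xi_i'=\min(\xi_i-c,0)$ elsewhere. Then
$$v^\top\xi=v^\top(\xi-c\mathbf 1)\le v^\top\xi'\le\|\xi'\| .$$
If $l$ denotes the left side of (8), then ${\rm E}\|\xi'\|^2/n\to1-l$.

Gordon's (1988) theorem states that a uniformly distributed subspace of codimension $k$ misses a closed subset of the sphere, of Gaussian width $\omega$, with probability tending to one if $\sqrt k-\omega\to\infty$. So, if $\lambda<l$, then $D_1>p$ with probability tending to one, and therefore $\lambda\le\Lambda_1(\kappa)$. ∎

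For example, let the same Gaussian covariates enter both predictors of a heteroscedastic normal regression. Since $\Lambda_1(\kappa)-\kappa$ is strictly decreasing, there is one critical value of $p/n$. At $\kappa=0.15$ and $c=-0.28$, the left side of (8) is about $0.153$. The critical value thus lies between $0.15$ and $1/3$.

## 4 Phase transition with boundary observations

When a positive fraction of the responses is on the boundary, interpolability is no longer a matter of counting. We consider CN and XB with $q$ fixed, under the following condition.

**(B)** Up to an invertible linear map, $x_i=(\tilde x_i^\top,g_i^\top)^\top$. The triples $(y_i,z_i,\tilde x_i)$ are independent copies of a fixed $(y,z,\tilde x)$, with $\tilde x\in\mathbb R^k$. The $g_i$ are independent standard normal vectors in $\mathbb R^{p-k}$, independent of the triples. Further:

- ${\rm E}\|z\|$, ${\rm E}\|\tilde x\|^2$ and ${\rm E}\,h(y)^2$ are finite, and $P(0<y<1)>0$;
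- $P(z^\top\gamma=0)=P(\tilde x^\top\theta=0)=0$ for all non-zero $\gamma$ and $\theta$;
- given $(z,\tilde x)$, the response has no atoms in $(0,1)$.

This allows $z$ to be part of $\tilde x$, and allows arbitrary mean and dispersion signals in $(z,\tilde x)$.

Let $e(a,y)$ equal $a^2$, $a_+^2$ or $a_-^2$, according to whether $y$ is interior, zero or one. For an event $E$ determined by $z$, and with $N$ independent of $(y,z,\tilde x)$, define
$$r(E)=\inf_{\theta\in\mathbb R^k,\ s\ge0}{\rm E}\big[1_E\,e\{N+\tilde x^\top\theta-sh(y),\,y\}\big].\tag{9}$$
Put $\bar\Psi(\gamma)={\rm E}\{1(0<y<1)\psi(z^\top\gamma)\}$ and
$$\kappa^*=\inf\{r(z^\top\gamma>0):\|\gamma\|=1,\ \bar\Psi(\gamma)\ge0\}.$$

**Theorem 4:** *Under (B), let $p/n\to\kappa>0$. With probability tending to one, $\ell$ is coercive if $\kappa<\kappa^*$, and unbounded if $\kappa>\kappa^*$.*

*Proof.* Like Candès and Sur (2020), we use conic geometry. The statistical dimension of a closed convex cone $C\subseteq\mathbb R^m$ is $\delta(C)=m-{\rm E}\operatorname{dist}(\xi,C)^2$, with $\xi$ standard normal. The polar cone has $\delta(C^\circ)=m-\delta(C)$. By Amelunxen et al. (2014, Theorem I), a uniformly distributed subspace of dimension $j$ meets $C$ non-trivially with probability at most $\varepsilon$ if
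$$j+\delta(C)\le m-\{8m\log(4/\varepsilon)\}^{1/2}.$$

*Step 1: a fixed event.* Fix $E$ with $P(E,\,0<y<1)>0$. Let $S$ be the set of observations for which $E$ occurs, and $m=|S|$. Let $\tilde X$, $G$ and $\mathbf h$ stack $\tilde x_i^\top$, $g_i^\top$ and $h(y_i)$ over $S$.

Let $\mathcal R$ be the cone of vectors that vanish at interior responses, are non-positive at zeros, and are non-negative at ones. Then $S$ is interpolable exactly when $\tilde X\theta+Gb\in\mathbf h+\mathcal R$ for some $(\theta,b)$. Consider the polyhedral cone
$$C=\{s\mathbf h+v-\tilde X\theta:\ s\ge0,\ v\in\mathcal R,\ \theta\in\mathbb R^k\},$$
which is independent of $G$. It satisfies
$$\operatorname{dist}(\xi,C)^2=\min_{\theta,\,s\ge0}\sum_{i\in S}e\{\xi_i+\tilde x_i^\top\theta-sh(y_i),\,y_i\}.$$

The convex objective in (9) is at least ${\rm E}[1_E1(0<y<1)\{\tilde x^\top\theta-sh(y)\}^2]$. By (B), this quadratic form in $(\theta,s)$ is positive definite. When finite convex functions converge pointwise to a limit with compact lower level sets, their minima converge. So the law of large numbers gives $\operatorname{dist}(\xi,C)^2/n\to r(E)$. Domination by $\|\xi\|^2/n$ gives uniform integrability, and hence $\delta(C^\circ)/n\to r(E)$ in probability.

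Suppose that $\kappa<r(E)$. Then, with probability tending to one, $p-k<m$ and the range of $G$ meets $C$ only at zero. So $\tilde X\theta+Gb\in s\mathbf h+\mathcal R$ with $s\ge0$ forces $b=0$. Positive definiteness of the empirical quadratic form then forces $(\theta,s)=0$. Taking $s=1$ shows that $S$ is not interpolable, and taking $s=0$ shows that the data are not separated.

Suppose that $\kappa>r(E)$. If $p-k\ge m$, then $G$ is onto and $S$ is interpolable. Otherwise, the kernel of $G^\top$ is uniformly distributed with dimension $m-p+k$, and it meets $C^\circ$ only at zero with probability tending to one. By polarity, $C+\operatorname{range}(G)=\mathbb R^m$. Representing $-\mathbf h$ in this way gives $\tilde X\theta+Gb\in(1+s)\mathbf h+\mathcal R$ with $s\ge0$. Dividing by $1+s$ shows that $S$ is interpolable.

*Step 2: all directions.* If $\gamma\ne0$ and $\bar\Psi(\gamma)\ge0$, then $P(z^\top\gamma>0,\,0<y<1)>0$. By dominated convergence and the same fact about convex minima, both $r(z^\top\gamma>-\epsilon)$ and $r(z^\top\gamma>\epsilon\|z\|)$ tend to $r(z^\top\gamma>0)$ as $\epsilon\downarrow0$.

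If $\kappa>\kappa^*$, adding a small positive multiple of $e_1$ to a nearly minimizing direction gives a $\gamma$ with $\bar\Psi(\gamma)>0$ and $r(z^\top\gamma>0)<\kappa$. With probability tending to one, $\Psi(\gamma)>0$ and $S(\gamma)$ is interpolable. So $\ell$ is unbounded.

If $\kappa<\kappa^*$, consider any unit $\gamma_0$.

- If $\bar\Psi(\gamma_0)<0$, then $\Psi<0$ on a fixed neighbourhood of $\gamma_0$ with probability tending to one, because $\Psi/n$ has Lipschitz constant $\rho\sum_i\|z_i\|/n$.
- Otherwise, $E=\{z^\top\gamma_0>\epsilon\|z\|\}$ has $r(E)>\kappa$ for a small $\epsilon$. By Step 1, its set of observations is not interpolable with probability tending to one. That set is contained in $S(\gamma)$ whenever $\|\gamma-\gamma_0\|<\epsilon$.

Finitely many of these neighbourhoods cover the unit sphere, so $\Psi<0$ on $\mathcal K\setminus\{0\}$. Step 1 at $\gamma_0=e_1$ excludes separation. Theorem 1 gives coercivity. ∎

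Without boundary responses, $r(E)=P(E)$, and $\kappa^*$ is the population version of $D_\rho/n$.

As a second example, let $\tilde x=1$, let $z$ be Gaussian apart from its intercept with $q\ge2$, and let $y$ be independent of $z$ with $P(y=0)=P(y=1)=\pi/2$. At $(\theta,s)=(0,0)$, the objective in (9) has zero derivative in $\theta$ and non-negative derivative in $s$. That point is therefore optimal, and
$$\kappa^*=\bar\kappa_\rho\,(1-\pi/2).$$
In this setting, a boundary response counts as half an observation.

## 5 Concluding remarks

Existence of maximum likelihood estimates in models with dispersion effects is governed by the sets of observations that the dispersion model can cut off and the mean model can interpolate. This gives an exact criterion, a depth formula, and sharp thresholds for beta, tobit and extended-support beta regression.

Theorem 1 uses only continuity and Lemma 1, so the theory reaches beyond bounded responses. The lemma holds with $\rho=1$ for any location-scale model with scale $e^{-\zeta/2}$ and an everywhere positive log-concave density, since such densities have exponentially decaying tails. It holds with $\rho=2$ and $h=\log$ for gamma regression with log links, by the same Stirling bound. Corollary 1 and Theorem 3 therefore apply to those models too.

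Three questions remain open. First, we have not found the threshold when $p$, $q$ and the number of boundary responses are all proportional to $n$. Second, when $u$ or $\nu$ is estimated, our unboundedness results carry over, but our existence results concern fixed values only. Likewise, Proposition 1 bounds the exact XBX likelihood without showing that its supremum is attained. Third, our results concern global maxima. Beyond the threshold an optimizer may still return a local maximum, and its properties need a separate analysis.
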